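# The qualitative collapse holds with greatest and parity fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard proved that the Scott semantics of a simply typed λ-term is the down-closure of its relational semantics. Clairambault derived this from a functor from concurrent games to the Scott model. He left the infinitary extension open, and reported that the relational statement seems to fail for greatest fixed points.

We prove that it holds in the relational model with countable multisets. It holds for least, greatest and parity fixed points, for arbitrary acceptance conditions, and for recursive types. It comes from a full functor that preserves all the structure of classical linear logic, traces and these fixed points. We also extend the collapse of innocent strategies to infinite configurations.

## 1. Introduction

The relational model of linear logic records how often a program uses each resource. The linear Scott model has the same points, but orders them by contraction and weakening and allows only down-closed sets. The *collapse equation* for a term $M$ is

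$$[\![M]\!]_{\mathrm{Scott}}={\downarrow}[\![M]\!]_{\mathrm{Rel}}.\tag{1}$$

### Previously known results

- Ehrhard [Ehr12] proved (1) for finite multisets, as part of his extensional collapse theorem. Dal Lago and Olimpieri [DO25] gave an operational, proof-relevant version, also finitary.
- Clairambault [Cla26, Theorem 6.14] constructed a structure-preserving functor from innocent concurrent strategies to the Scott model, using their finite configurations. He deduced (1) from it [Cla26, Theorem 6.16]. The proof rests on a bound on the length of interactions.
- For higher-order model checking, Grellois and Melliès built a relational model with countable multisets [GM15a] and a finite Scott model [GM15b]. Both have inductive, coinductive and parity fixed points. For terms generating trees, they relate each model to acceptance by tree automata [GM15b, GM15c]. We do not use these adequacy statements.
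- Vial [Via18] proved that every untyped λ-term has a nonempty denotation in the coinductive version of the infinitary relational model.
- On the qualitative side, infinite Böhm trees are treated in [Aeh07, SW15], and with parity conditions in [TO14].

The conclusion of [Cla26] lists the extension of its functor to infinite configurations as work in progress. It notes that Ehrhard's argument does not extend to the model of [GM15a]. It adds, without giving a counterexample, that the infinitary version of (1) seems not to hold "at all in the presence of greatest fixed point".

### New results

Fix a monoid $K$ of *priorities*. Every set $W\subseteq K^\omega$ determines a recursion operator $Y^W$. It accepts a computation when the priorities along each infinite chain of recursive calls form a word in $W$. For trivial $K$ we get the least and greatest fixed point operators $Y^\mu$ and $Y^\nu$. A finite chain under $\max$, with the parity condition, gives the operator of Grellois and Melliès.

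Write $\mathbf{Rel}_\omega$ and $\mathbf{ScottL}_\omega$ for the two models with countable multisets (Section 2). Over a finite base set and finite $K$, the second is the usual finite Scott model.

**Theorem A.** Let $M$ be a simply typed λ-term, possibly containing nondeterministic choice, first-order constants, and operators $Y^W$ at any types and for any sets $W$. Interpret the base type by any set. Interpret the constants by arbitrary relations in $\mathbf{Rel}_\omega$ and by their down-closures in $\mathbf{ScottL}_\omega$. Then (1) holds. It also holds for untyped λ-terms in the coinductive model $D\cong Q\oplus(D\Rightarrow D)$.

No regularity or measurability of $W$ is assumed. Theorem A follows from a functorial statement about a class of relations that we call *playable*.

**Theorem B.** The playable relations form a subcategory $\mathbf{Play}$ of $\mathbf{Rel}_\omega$. It contains the structural morphisms of classical linear logic and every $Y^W$. It is closed under tensor, trace, union, pairing, currying and promotion. Down-closure is a full functor $\mathbf{Play}\to\mathbf{ScottL}_\omega$ that preserves all this structure strictly.

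The next theorem extends the game-semantic collapse to infinite configurations.

**Theorem C.** Let the base set be finite and $K$ trivial. For an innocent strategy $\sigma$ on a simple type, let $\mathfrak R^\infty(\sigma)$ be the set of points reached by its countable configurations that are closed under Player's responses. Then $\mathfrak R^\infty(\sigma)$ is playable. The map $\sigma\mapsto{\downarrow}\mathfrak R^\infty(\sigma)$ is a cartesian closed functor to the Scott model, and it sends the recursion strategy to the greatest fixed point operator.

Section 7 shows that something does fail: $Y^\nu$ is not hereditarily extensional on arbitrary relations. So the proof needs an invariant stronger than extensionality.

### Method

We require the resources requested by a program to depend *monotonically* on the resources requested by its environment. Matching multiplicities then means solving a monotone system of equations. Such a system has a countable solution, so no termination argument is needed.

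Composition by least fixed points goes back to Kahn [Kah74], and appears in [AJ94, AM99]. Annotating moves by intersection types is in the spirit of [OT12]. The use of an intermediate category follows [Ehr12].

## 2. The two models

Fix an infinite cardinal $\kappa=\kappa^{\aleph_0}$ bounding the size of $K$ and of all sets of shapes below. It can be arbitrarily large. "Countable" includes finite. A *multiset* is a countable family up to reindexing, and $b\in m$ means that $b$ occurs in $m$. The unit of $K$ is $e$.

### 2.1 Webs

A *web* $A$ consists of a set of *shapes* and, for each shape, a countable set of *ports*. Each port $p$ is *covariant* or *contravariant* and carries a web $A_p$. This definition is read coinductively, so webs may be given by recursive equations.

A *tree over* $A$ is a countable rooted tree of the following kind. Its root is labelled by a shape $s$ of $A$. Each edge from the root is labelled by a port $p$ of $s$ and leads to a tree over $A_p$. Infinite branches are allowed.

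A *point* is an isomorphism class of such trees. The set $|A|$ of points has size at most $\kappa$. Its elements are exactly the tuples $(s,(m_p)_p)$ with $m_p$ a multiset of points of $A_p$.

Given a family of relations $\preceq$ on points, define $\Phi(\preceq)$ to relate $(s,(m_p))$ to $(s',(m'_p))$ when $s=s'$ and:

- for covariant $p$, every $b\in m_p$ has some $b'\in m'_p$ with $b\preceq b'$;
- for contravariant $p$, every $b'\in m'_p$ has some $b\in m_p$ with $b'\preceq b$.

The operator $\Phi$ is monotone. Let $\le$ be its greatest fixed point. Equality and ${\le}\circ{\le}$ are post-fixed points of $\Phi$, so $\le$ is a preorder. We write ${\downarrow}m$ for the down-closure of the set of elements of $m$, and $m\sqsubseteq m'$ for ${\downarrow}m\subseteq{\downarrow}m'$.

We use the following constructions.

- A set $Q$ is a web with shapes $Q$ and no ports. Its order is equality.
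- $A^\perp$ reverses the variance of the ports of the shapes of $A$. It has the same points and the opposite order.
- $A\otimes B$ has pairs of shapes, with the disjoint union of their ports. Its points form the product preorder.
- $\bigoplus_jA_j$ has the disjoint union of the shapes. Its points form the disjoint union of the preorders.
- $!A$ has one shape with one covariant port, carrying $\bigoplus_{c\in K}A$. Its points are multisets of pairs $(c,a)$, ordered by $\sqsubseteq$.

Put $A\multimap B=A^\perp\otimes B$ and $A\Rightarrow B={!A}\multimap B$. For $m=[(d_j,a_j)]_j$, put $c\cdot m=[(cd_j,a_j)]_j$. When $K$ is trivial we omit priorities.

A *renaming* is a bijection of shapes and ports that preserves variances and carried webs. The associativity, symmetry, unit, distributivity and duality laws for $\otimes$, $\oplus$ and $(-)^\perp$ are renamings.

### 2.2 Relations

In $\mathbf{Rel}_\omega$, a morphism $A\to B$ is any subset of $|A\multimap B|$. Tensor is the cartesian product of subsets. Currying is transport along a renaming, and pairing is a union over the summands. The *trace* of $R\subseteq|C\otimes B^\perp\otimes B|$ is

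$$\operatorname{Tr}R=\{c:\exists b\ (c,b,b)\in R\}.$$

Relational composition is a trace of a tensor, up to renaming.

The *structural relations* are:

- identities, graphs of renamings, injections and projections of sums, and the diagonal units and counits of duality;
- the Seely bijections $!(A\oplus B)\cong{!A}\otimes{!B}$ and $!\emptyset\cong\{*\}$, in both directions;
- dereliction $\{([(e,a)],a):a\in|A|\}$.

The *promotion* of $f:{!A}\to B$ is

$$f^\dagger=\Big\{\Big(\sum_{j\in J}c_j\cdot m_j,\ [(c_j,b_j)]_{j\in J}\Big): J\text{ countable},\ c_j\in K,\ (m_j,b_j)\in f\Big\}.$$

Digging and the action of $!$ on morphisms are defined from promotion and dereliction as usual.

In $\mathbf{ScottL}_\omega$, morphisms are the down-closed subsets. The structural morphisms are the down-closures of the structural relations. Promotion is

$$f^\ddagger=\{(m,n):\forall(c,b)\in n\ \exists m'\ \ (m',b)\in f\text{ and }c\cdot m'\sqsubseteq m\}.$$

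The other operations have the same formulas as in $\mathbf{Rel}_\omega$.

For trivial $K$, or $K$ a finite chain under $\max$, these are the operations of [GM15a] and [GM15b] respectively. Suppose $K$ is finite and $A$ is built from finite sets by finitely many uses of $\otimes,\oplus,(-)^\perp,!$. By induction, $|A|$ has finitely many equivalence classes, and each contains a finite tree. Restricting to finite trees therefore identifies $\mathbf{ScottL}_\omega$, on these webs, with the usual Scott model.

### 2.3 Fixed points

A *$W$-run-tree* over $A$ is a countable rooted tree $T$ with a point $a_t\in|A|$ at each node and a priority $c_t$ at each non-root node. The sequence of priorities along every infinite branch must lie in $W$. Put

$$m_t=[(c_{t'},a_{t'}):t'\text{ a child of }t].$$

Let $\bar c_t$ be the product of the priorities from the root down to $t$. Define $Y^W\subseteq|(A\Rightarrow A)\Rightarrow A|$ by

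$$Y^W=\big\{\big([(\bar c_t,(m_t,a_t))]_{t\in T},\ a_{\rm root}\big):T\text{ a $W$-run-tree}\big\}.$$

The Scott operator is ${\downarrow}Y^W$.

These are the run-tree operators of [GM15a, GM15b], presented as constants. Indeed, apply $Y^W$ to the currying of $f:{!X}\otimes{!A}\to A$. The result consists of the pairs $(\sum_t\bar c_t\cdot w_t,\ a_{\rm root})$, taken over $W$-run-trees and multisets $w_t$ with $(w_t,m_t,a_t)\in f$ for all $t$. In the Scott model one gets the down-closure of this set.

Now let $K$ be trivial. In both models, application is

$$fX=\{b:\exists m\ (m,b)\in f\text{ and all elements of }m\text{ lie in }X\}.$$

So $Y^Wf$ is the set of root labels of $W$-run-trees with all $(m_t,a_t)\in f$.

- For $W=\emptyset$, the trees are well-founded, and this set is the least fixed point of $X\mapsto fX$.
- For $W=K^\omega$, it is the greatest fixed point. The labels of such a tree form a post-fixed point, and every element of a post-fixed point unfolds into such a tree.

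A down-closed $f$ is determined by its action on down-closed sets, since $(m,b)\in f$ iff $b\in f({\downarrow}m)$. Hence ${\downarrow}Y^\mu$ and ${\downarrow}Y^\nu$ are exactly the least and greatest fixed point functionals on the lattices of down-closed sets.

## 3. Playable relations

### 3.1 The game of a point

Fix a set $I$ of size $\kappa$, with an element $0$. A *move from* $a=(s,(m_p))$ is a triple

$$\ell=(p,b,i),\qquad p\text{ a port of }s,\quad b\in{\downarrow}m_p,\quad i\in I.$$

The point $b$ is its *annotation*. The move is *basic* if $b\in m_p$ and $i=0$.

A *path from* $a$ is a nonempty finite sequence of moves. The first is a move from $a$, and each later one is a move from the preceding annotation. Let $E(a)$ be the set of paths, and write $\varepsilon$ for the empty sequence. A path belongs to *Player* if it uses an odd number of contravariant ports, and to *Opponent* otherwise.

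Thus passing from $A$ to $A^\perp$ exchanges the owners. In a tensor, $E(a,b)=E(a)\sqcup E(b)$ with the same owners. In a sum, the paths from a point are those of its summand. We write a move from $m\in|!A|$ as $(c,b,i)$, where $(c,b)\in{\downarrow}m$.

There are at most $\kappa$ finite sequences of moves in a given web and the webs occurring in it. We fix an injection $u\mapsto\langle u\rangle$ of these sequences into $I$, as a supply of fresh indices.

A set $x\subseteq E(a)$ *enables* a path if it contains all its proper nonempty prefixes. Write $\operatorname{en}(x)$ for the set of enabled paths. A *position* is a countable $x$ with $x\subseteq\operatorname{en}(x)$. For $u\in x\cup\{\varepsilon\}$, put $x/u=\{v\ne\varepsilon:uv\in x\}$.

A position, together with the root $\varepsilon$, is a tree. Keep only its ports and the shapes of its annotations, with the shape $s$ of $a$ at the root. This gives a point $\|x\|\in|A|$, its *reading*:

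$$\|x\|=\Big(s,\ \big(\big[\,\|x/\ell\|:\ell=(p,b,i)\in x\,\big]\big)_p\Big).$$

### 3.2 Realisers

A map between powersets is *tame* if it preserves directed unions and sends countable sets to countable sets. Tame maps are monotone, and are closed under composition and countable unions. Since $\operatorname{en}$ preserves directed unions, intersecting a tame map with $\operatorname{en}$ gives a tame map.

If $F(x,y)$ is tame, then its least fixed point in $y$ is $\bigcup_nF(x,-)^n(\emptyset)$. This is a tame function of $x$.

**Definition.** Let $\varphi:\mathcal P(E(a))\to\mathcal P(E(a))$ be tame. An *equilibrium* of $\varphi$ is a position $x$ such that

$$u\in x\iff u\in\varphi(x)\qquad\text{for every Player path }u\in\operatorname{en}(x).$$

We say that $\varphi$ *realises $a$ in* $R\subseteq|A|$ if $\|x\|\in R$ for every equilibrium $x$. We write $R\Vdash a$ if such a $\varphi$ exists. The set $R$ is **playable** if $R\Vdash a$ for every $a\in R$.

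Call a position *Opponent-saturated* if it contains every enabled Opponent path whose last move is basic. Define *Player-saturated* in the same way.

**Lemma 1.** Let $x$ be a position at $a$. If $x$ is Opponent-saturated, then $a\le\|x\|$. If $x$ is Player-saturated, then $\|x\|\le a$.

*Proof.* In every web, let $\mathcal R$ consist of the pairs $(a,\|x\|)$ with $x$ Opponent-saturated and the pairs $(\|x\|,a)$ with $x$ Player-saturated. Put ${\preceq}={\le}\circ\mathcal R\circ{\le}$.

Let $x$ be Opponent-saturated at $a=(s,(m_p))$.

- Suppose $p$ is covariant and $b\in m_p$. Then $\ell=(p,b,0)$ lies in $x$, and $x/\ell$ is Opponent-saturated. So $b\preceq\|x/\ell\|$.
- Suppose $p$ is contravariant and $\ell=(p,b,i)\in x$. Then $x/\ell$ is Player-saturated, and $b\le b'$ for some $b'\in m_p$. So $\|x/\ell\|\preceq b'$.

Thus $(a,\|x\|)\in\Phi(\preceq)$. The Player-saturated case is the same with the variances exchanged. Hence $\mathcal R\subseteq\Phi(\preceq)$. Composing on both sides with ${\le}=\Phi(\le)$ gives ${\preceq}\subseteq\Phi(\preceq)$, so ${\preceq}\subseteq{\le}$. ∎

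**Lemma 2.** If $R\Vdash a$, then $a\in{\downarrow}R$.

*Proof.* Let $\varphi$ be a realiser. Let $F(x)$ consist of the enabled Player paths in $\varphi(x)$ and the enabled Opponent paths whose last move is basic. Each point has countably many basic moves, so $F$ is tame. Its least fixed point $x$ is an Opponent-saturated equilibrium of $\varphi$. By Lemma 1, $a\le\|x\|\in R$. ∎

**Lemma 3.** If $R\Vdash a$ and $a'\le a$, then $R\Vdash a'$.

*Proof.* The two points have the same shape. Every Opponent move from $a'$ is a move from $a$, and every Player move from $a$ is a move from $a'$. Let $E_0=E(a)\cap E(a')$. It consists of the paths whose first move is available from both points.

Given a realiser $\varphi$ of $a$, put $\varphi'(x)=\varphi(x\cap E_0)\cap E_0$. Let $x$ be an equilibrium of $\varphi'$ at $a'$. A path of length one in $x$ either belongs to Opponent or lies in $\varphi'(x)$. In both cases it lies in $E_0$. Hence $x\subseteq E_0$, and $x$ is a position at $a$ with the same reading.

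Every Player path of $E(a)$ enabled by $x$ lies in $E_0$, because either it has length one or its first move is in $x$. So $x$ is an equilibrium of $\varphi$, and $\|x\|\in R$. ∎

Lemmas 2 and 3 give, for playable $R$,

$$R\Vdash a\iff a\in{\downarrow}R.\tag{2}$$

**Lemma 4.** Every down-closed set is playable. For a set $Q$, every subset of $|Q\Rightarrow\cdots\Rightarrow Q|$ is playable.

*Proof.* Let $R$ be down-closed and $a\in R$. Let $\varphi(x)$ be the set of enabled Player paths whose last move is basic. Every equilibrium is Player-saturated, so its reading is below $a$ and lies in $R$.

In a first-order web, all paths have length one and belong to Player. Choose a position with reading $a$, using one move with a distinct index for each occurrence in each multiset of $a$. The constant map with this value has that position as its only equilibrium. ∎

## 4. Closure properties

**Lemma 5.** Playable sets are closed under unions, tensor, transport along renamings, and inclusion of a summand into a sum. Down-closure commutes with these operations.

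*Proof.* A realiser in $R$ is a realiser in any larger set, which handles unions. For tensor use $(x,y)\mapsto(\varphi(x),\psi(y))$, whose equilibria are pairs of equilibria. Renamings and inclusions preserve paths, owners and readings. The claims about down-closure are immediate. ∎

The next lemma plays the role of the solution of cartesian matching problems in [Cla26, Proposition 6.10].

**Lemma 6 (trace).** If $R\subseteq|C\otimes B^\perp\otimes B|$ is playable, then $\operatorname{Tr}R$ is playable and ${\downarrow}\operatorname{Tr}R=\operatorname{Tr}{\downarrow}R$.

*Proof.* Clearly $\operatorname{Tr}R\subseteq{\downarrow}\operatorname{Tr}R\subseteq\operatorname{Tr}{\downarrow}R$. By Lemma 2, it suffices to show $\operatorname{Tr}R\Vdash c$ for each $c\in\operatorname{Tr}{\downarrow}R$.

Choose $b$ with $(c,b,b)\in{\downarrow}R$. By (2), this point has a realiser $\varphi=(\varphi_0,\varphi_1,\varphi_2)$ in $R$. Let $O$ and $P$ be the Opponent and Player paths from $b$ in $B$. Player owns $O$ in the component $B^\perp$ and $P$ in the component $B$. For $x\subseteq E(c)$, let $y(x)$ be the least solution of

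$$y=\operatorname{en}(y)\cap\Big(\big(\varphi_1(x,y,y)\cap O\big)\cup\big(\varphi_2(x,y,y)\cap P\big)\Big).\tag{3}$$

The map $\chi(x)=\varphi_0(x,y(x),y(x))$ is tame.

Let $x$ be an equilibrium of $\chi$, and put $y=y(x)$. Then $y$ is countable and contained in $\operatorname{en}(y)$, so it is a position. The triple $(x,y,y)$ satisfies the equilibrium condition for $\varphi$ in its first component by assumption, and in the other two by (3). Therefore $(\|x\|,\|y\|,\|y\|)\in R$, and $\|x\|\in\operatorname{Tr}R$. ∎

We will use the following *copycat principle*: two positions at the same point are equal if they agree on every path enabled by both. Indeed, a shortest path in their symmetric difference would be enabled by both.

**Lemma 7.** The structural relations are playable.

*Proof.* For the identity at $(a,a)$, take $\varphi(x,y)=(y,x)$. Each path from $a$ belongs to Player in exactly one of the two components. So in an equilibrium, $x$ and $y$ agree on all paths enabled by both. Hence $x=y$.

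Renamings, injections, projections, units and counits follow by Lemma 5. For the Seely maps, the paths from corresponding points are in an evident bijection preserving prefixes, owners and readings. The same realiser therefore works.

For dereliction at $([(e,a)],a)$, let $k=(e,a,0)$ and

$$\varphi(x,y)=\big(\{k\}\cup\{kv:v\in y\},\ \{v\neq\varepsilon:kv\in x\}\big).$$

All moves from the left component belong to Player. So in an equilibrium, $k$ is the only path of length one in $x$. The copycat principle gives $x/k=y$. The reading is $([(e,\|y\|)],\|y\|)$. ∎

**Lemma 8 (promotion).** For every $f:{!A}\to B$ we have ${\downarrow}(f^\dagger)=({\downarrow}f)^\ddagger$. If $f$ is playable, so is $f^\dagger$.

*Proof.* The set $({\downarrow}f)^\ddagger$ is down-closed and contains $f^\dagger$. Conversely, let $(m,[(c_j,b_j)]_j)$ belong to it. For each $j$ choose $(m'_j,b'_j)\in f$ with $b_j\le b'_j$ and $c_j\cdot m'_j\sqsubseteq m$. Then $(\sum_jc_j\cdot m'_j,[(c_j,b'_j)]_j)$ is a point of $f^\dagger$ above the given one. This proves the equality.

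Now let $f$ be playable. Take $(m,n)\in f^\dagger$, with $m=\sum_jc_j\cdot m_j$, $n=[(c_j,b_j)]_j$ and $(m_j,b_j)\in f$.

For each move $\ell=(c_\ell,b_\ell,i)$ from $n$, choose $j$ with $c_\ell=c_j$ and $b_\ell\le b_j$, and put $m_\ell=m_j$. By Lemma 3, choose a realiser $\varphi_\ell=(\varphi^1_\ell,\varphi^2_\ell)$ of $(m_\ell,b_\ell)$ in $f$.

Define $\iota_\ell:E(m_\ell)\to E(m)$ by replacing the first move $k=(d,a,i')$ of a path with $(c_\ell d,a,\langle\ell k\rangle)$. This is a move from $m$ because $c_\ell\cdot m_\ell\sqsubseteq m$. The maps $\iota_\ell$ are injective, have disjoint images, and preserve prefixes and owners. Put $x_\ell=\iota_\ell^{-1}(x)$ and

$$\varphi(x,y)=\Big(\bigcup_{\ell\in y}\iota_\ell\big(\varphi_\ell^1(x_\ell,y/\ell)\big),\ \ \bigcup_{\ell\in y}\{\ell v:v\in\varphi_\ell^2(x_\ell,y/\ell)\}\Big),$$

where $\ell$ ranges over the paths of length one in $y$. This map is tame.

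Let $(x,y)$ be an equilibrium. The paths of length one in $x$ belong to Player, so they lie in $\varphi(x,y)$. Hence $x$ is the disjoint union of the sets $\iota_\ell(x_\ell)$ for $\ell\in y$.

Fix such an $\ell$. The maps $\iota_\ell$ and $v\mapsto\ell v$ send Player paths enabled by $(x_\ell,y/\ell)$ to Player paths enabled by $(x,y)$. Only the $\ell$-th term of $\varphi$ can output these paths. So $(x_\ell,y/\ell)$ is an equilibrium of $\varphi_\ell$, and $(\|x_\ell\|,\|y/\ell\|)\in f$. Therefore

$$(\|x\|,\|y\|)=\Big(\sum_{\ell\in y}c_\ell\cdot\|x_\ell\|,\ [(c_\ell,\|y/\ell\|)]_{\ell\in y}\Big)\in f^\dagger.\qquad∎$$

**Lemma 9 (recursion).** $Y^W$ is playable for every web $A$ and every $W\subseteq K^\omega$.

*Proof.* Let $(F,a)\in Y^W$ come from a $W$-run-tree $T$. Player will answer each request for a value by opening a fresh copy of the functional, guided by $T$.

*Potential calls.* We build a tree $U$ of finite sequences of moves. Each $u\in U$ has a node $t(u)\in T$ and a point $b_u\le a_{t(u)}$.

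- The root is $\varepsilon$. We let $t(\varepsilon)$ be the root of $T$ and put $b_\varepsilon=a$.
- The children of $u$ are the sequences $u\ell$, for all moves $\ell=(c,b,i)$ from $m_{t(u)}$. Put $b_{u\ell}=b$. Choose $t(u\ell)$ among the children $t'$ of $t(u)$ with $c_{t'}=c$ and $b\le a_{t'}$. One exists by the definition of a move.

For $u\in U$, define a Player move from $F$ by

$$k_u=\big(\bar c_{t(u)},\ (m_{t(u)},b_u),\ \langle u\rangle\big).$$

It is a move because $b_u\le a_{t(u)}$. Its continuations form the set $E(m_{t(u)})\sqcup E(b_u)$.

Define two embeddings $\alpha_u,\beta_u:E(b_u)\to E(F,a)$.

- Put $\alpha_u(v)=k_uv$, using the component $E(b_u)$.
- Let $\beta_\varepsilon$ be the inclusion of the right component $E(a)$. Put $\beta_{u\ell}(v)=k_u\ell v$, using the component $E(m_{t(u)})$.

The images of all these embeddings are pairwise disjoint. Counting contravariant ports shows that $\alpha_u$ exchanges owners and $\beta_u$ preserves them.

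*The realiser.* Given $x\subseteq E(F,a)$, call $\varepsilon$ *active*, and call $u\ell$ *active* if $k_u\ell\in x$. Put

$$\varphi(x)=\bigcup_{u\text{ active}}\Big(\{k_u\}\cup\alpha_u(\beta_u^{-1}x)\cup\beta_u(\alpha_u^{-1}x)\Big).$$

Each output is triggered by at most two paths of $x$, and a countable $x$ has countably many active calls. So $\varphi$ is tame.

*Its equilibria.* Let $x$ be an equilibrium and $U_x$ its set of active calls. The paths of length one in the left component of $x$ are exactly the $k_u$ with $u\in U_x$. If $u\ell$ is active, then $k_u\in x$, so $u$ is active. Thus $U_x$ is a countable subtree of $U$.

Let $u\in U_x$, and let $v$ be enabled by both positions $\alpha_u^{-1}x$ and $\beta_u^{-1}x$. Then $\alpha_u(v)$ and $\beta_u(v)$ are enabled by $x$, and exactly one of them belongs to Player. That one lies in $x$ iff it lies in $\varphi(x)$, which holds iff the other lies in $x$. By the copycat principle,

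$$\alpha_u^{-1}x=\beta_u^{-1}x=:z_u.$$

Label each $u\in U_x$ by the point $\|z_u\|$ and, if $u\ne\varepsilon$, by the priority $c_{t(u)}$. The map $t:U_x\to T$ preserves the root, the child relation and priorities. It sends each infinite branch to an infinite branch with the same word of priorities. Hence $U_x$ is a $W$-run-tree, and its accumulated priority at $u$ is $\bar c_{t(u)}$.

The right component of $x$ reads as $\|z_\varepsilon\|$. The move $k_u$ contributes to the left reading the element

$$\Big(\bar c_{t(u)},\ \big([(c_{t(u\ell)},\|z_{u\ell}\|):u\ell\in U_x],\ \|z_u\|\big)\Big).$$

So $\|x\|$ is exactly the point of $Y^W$ defined by the run-tree $U_x$. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem B.** Composition is a trace of a tensor. By Lemmas 5 and 6, playable relations compose, and ${\downarrow}(g\circ f)={\downarrow}g\circ{\downarrow}f$.

Lemmas 7 and 9 give the structural relations and the operators $Y^W$. Their down-closures are their Scott counterparts. Lemmas 5, 6 and 8 give closure under the other operations, and show that down-closure preserves them. By Lemma 4, every Scott morphism is playable. It is its own down-closure, so the functor is full. ∎

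**Proof of Theorem A.** We prove more. Allow base types to denote arbitrary webs, and constants to denote arbitrary playable sets. By Lemmas 4 and 9, this covers first-order constants and all the $Y^W$.

In the standard Kleisli interpretation, a term is built from its constants and the structural relations by composition, tensor, pairing, currying and promotion. Choice is interpreted by union. By Theorem B and induction on $M$, the relation $[\![M]\!]_{\rm Rel}$ is playable and its down-closure is $[\![M]\!]_{\rm Scott}$.

For untyped terms, take $K$ trivial. Let $D$ have a shape $(n,q)$ with $n$ ports for each $n\in\mathbb N$ and $q\in Q$, and one shape $\infty$ with ports indexed by $\mathbb N$. All ports are contravariant and carry $D$. Then $D\cong Q\oplus(D\Rightarrow D)$ by a renaming. So the injection $(D\Rightarrow D)\to D$ and the projection $D\to(D\Rightarrow D)$ are playable. Untyped terms are interpreted using these two maps, and the same induction applies. ∎

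We record three consequences.

**Parity automata.** Interpret the base type by the states of an alternating parity tree automaton, and the first-order constants by its transitions. Theorem A says that the finite semantics of [GM15b] is, at every type, the down-closure of the infinitary semantics of [GM15a].

**Untyped terms.** Let $r\in|D|$ have shape $\infty$, with one copy of $r$ at each port, so that $r=([r],r)$. Induction on an untyped term $M$ gives $([r],\dots,[r];r)\in[\![M]\!]_{\rm Scott}$. Variables use weakening, abstractions use $r=([r],r)$, and applications also use contraction. By (1), $[\![M]\!]_{\rm Rel}$ is nonempty. So Theorem A strengthens the nonemptiness phenomenon of [Via18] to an exact description of the down-closure.

**The other reading of "greatest fixed point".** For trivial $K$, one could instead interpret $Y^\nu(\lambda x.M)$ as the greatest relation $g$ satisfying the Kleisli equation $g=[\![M]\!]'\circ\langle\mathrm{id},g\rangle$, where $[\![-]\!]'$ is the resulting semantics. Equation (1) holds for it too, because

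$$[\![M]\!]_{\rm Rel}\subseteq[\![M]\!]'\subseteq[\![M]\!]_{\rm Scott}.$$

Both inclusions follow by induction on $M$. All operations are monotone, and each relational operation is contained in its Scott counterpart. At a recursion, the run-tree solution is therefore a post-fixed point of the operator defining $g$, which gives the first inclusion. Likewise ${\downarrow}g$ is a post-fixed point in the Scott model, which gives the second.

## 6. Infinite configurations of innocent strategies

In this section $K$ is trivial and the base type $o$ denotes a finite set $Q$. A point of $A_1\Rightarrow\cdots\Rightarrow A_n\Rightarrow o$ is a tuple $(m_1,\dots,m_n,q)$. It has shape $q$ and contravariant ports $1,\dots,n$.

Finiteness is necessary if the target is to consist of Scott-continuous maps. For $Q=\mathbb N$, the increasing maps $f_n(X)=\{k<n:k+1\in X\}$ have greatest fixed point $\emptyset$, while their union has greatest fixed point $\mathbb N$.

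We use the standard description of innocent strategies on simple types [HO00, Cur98]. See [Cla24] for their presentation as the deterministic sequential innocent strategies of concurrent games.

- Strategies correspond to possibly infinite η-long Böhm trees. A node $\theta$ is labelled either $\lambda x_1\dots x_n.\bot$, or $\lambda x_1\dots x_n.z$ with one child $\theta j$ for each argument of $z$.
- Composition is continuous. On finite trees it is βη-normalisation, with $\bot$ a constant of type $o$.
- The recursion strategy is the union of the normal forms of $\lambda f.f^n(\lambda\vec x.\bot)$.

By currying, it suffices to define $\mathfrak R^\infty$ on closed trees.

An *experiment* on $\sigma$ is a countable rooted tree of *visits*. Each visit $v$ has a node $\theta(v)$ of $\sigma$ and a state $q_v\in Q$. The root visits the root of $\sigma$, and each child of $v$ visits a child of $\theta(v)$.

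A visit represents an Opponent move together with Player's response, when there is one. So experiments represent the countable $Q$-coloured configurations that are closed under Player's responses.

A visit $w$ *points to* $(v,i)$ if $v$ is $w$ or an ancestor of $w$, and the head variable of $\theta(w)$ is the $i$-th variable bound at $\theta(v)$. Define, by induction on types,

$$O(v)=(m_1,\dots,m_n,q_v),\qquad m_i=[P(w):w\text{ points to }(v,i)],$$

$$P(w)=(n_1,\dots,n_k,q_w),\qquad n_j=[O(w'):w'\text{ a child of }w\text{ visiting }\theta(w)j].$$

Let $\mathfrak R^\infty(\sigma)$ be the set of points $O(\text{root})$ of all experiments. The relational collapse of [Cla26] uses only the finite experiments that visit no $\bot$-node.

**Proof of Theorem C.** For a finite tree $t$, let $[\![t]\!]$ be its Scott semantics with $\bot$ interpreted by the top element $Q$. Refining $t$ decreases $[\![t]\!]$. Let $S(\sigma)$ be the intersection of the $[\![t]\!]$ over the finite approximants $t$ of $\sigma$. The lattices are finite, so $S(\sigma)=[\![t]\!]$ for all sufficiently large $t$.

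Write $S(\theta)$ for the value of the subtree at $\theta$. Let $\rho$ be an environment of down-closed sets, and put $\rho'=\rho[x_i\mapsto{\downarrow}m_i]_i$. If $\theta$ is labelled $\lambda\vec x.z$, then taking sufficiently large approximants gives

$$(\vec m,q)\in S(\theta)\rho\iff\exists(\vec n,q)\in\rho'(z)\ \ \forall j\ \ {\downarrow}n_j\subseteq S(\theta j)\rho'.\tag{4}$$

*Step 1: $\mathfrak R^\infty(\sigma)\subseteq S(\sigma)$.* Fix an experiment. For a visit $v$, let $\rho_v$ send the $i$-th variable bound at a proper ancestor $v'$ to the down-closure of the $i$-th multiset of $O(v')$.

We claim that $O(v)\in[\![t]\!]\rho_v$ for every finite approximant $t$ of the subtree at $\theta(v)$. Use induction on $t$. If its body is $\bot$, the claim is trivial. Otherwise $P(v)$ belongs to the value of the head variable. Its multisets consist of the points $O(w')$ for the children $w'$ of $v$, and the induction hypothesis applies to these. So $P(v)$ is a witness as in (4).

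*Step 2: $\mathfrak R^\infty(\sigma)\Vdash a$ for every $a\in S(\sigma)$.* We build a tree $U$ of potential visits, which are finite sequences of moves. Each $u\in U$ has:

- a node $\theta(u)$;
- a point $a_u\in S(\theta(u))\rho_u$, where $\rho_u$ is defined as in Step 1 from the points $a_{u'}$ of its proper ancestors;
- a sequence $o_u\in E(a)\cup\{\varepsilon\}$, whose last annotation is $a_u$ if it is nonempty.

The root has the root node, the point $a$, and $o_\varepsilon=\varepsilon$. If $\theta(u)$ is a $\bot$-node, then $u$ has no children.

Otherwise $u$ points to some $(u',i)$. Choose a witness $b_u=(\vec n,q)$ for $a_u$ in (4). It lies in the down-closure of the $i$-th multiset of $a_{u'}$. So

$$p_u=o_{u'}\,(i,b_u,\langle u\rangle)$$

is a Player path. For each move $\ell=(j,b,i')$ from $b_u$, give $u$ a child $u\ell$ with node $\theta(u)j$, point $b$, and $o_{u\ell}=p_u\ell$. By (4), the invariant on points is maintained.

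The maps $u\mapsto p_u$ and $u\mapsto o_u$ are injective. Put

$$X_x=\{u:o_u\in x\cup\{\varepsilon\}\},\qquad\varphi(x)=\{p_u:u\in X_x,\ p_u\text{ defined}\}.$$

Then $\varphi$ is tame. Let $x$ be an equilibrium.

- Every Player path of $x$ is $p_u$ for some $u\in X_x$.
- If $u\ell\in X_x$, then $p_u\in x$, so $u\in X_x$. Thus $X_x$ is closed under ancestors.
- If $u\in X_x$ points to $(u',i)$, then $u'\in X_x$. So $p_u$ is enabled and lies in $x$.
- Owners alternate along paths, so every Opponent path of $x$ has the form $p_u\ell=o_{u\ell}$.

Hence $X_x$, with the states of the points $a_u$, is an experiment. Induction on types gives $O(u)=\|x/o_u\|$ and $P(u)=\|x/p_u\|$. In particular, $\|x\|\in\mathfrak R^\infty(\sigma)$.

Steps 1 and 2, with Lemma 2, show that $\mathfrak R^\infty(\sigma)$ is playable and that ${\downarrow}\mathfrak R^\infty(\sigma)=S(\sigma)$.

*Step 3: functoriality.* This is the usual argument for finite greatest fixed point models [Aeh07, SW15]. Let $t$ and $t'$ range over the finite approximants of $\sigma$ and $\tau$. The trees $t'\circ t$ are cofinal among the finite approximants of $\tau\circ\sigma$. For sufficiently large $t$ and $t'$, soundness of the Scott model gives

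$$S(\tau\circ\sigma)=[\![t'\circ t]\!]=[\![t']\!]\circ[\![t]\!]=S(\tau)\circ S(\sigma).$$

Identities, projections and evaluations are finite trees without $\bot$, so they receive their usual values. Pairing is componentwise. Finally, the recursion strategy is sent to $f\mapsto\bigcap_nf^n(\top)$. On a finite lattice this is the greatest fixed point operator. ∎

Together, Theorems A and C give, for every λY-term with $Y$ read as the greatest fixed point,

$${\downarrow}\mathfrak R^\infty([\![M]\!]_{\rm games})=[\![M]\!]_{\rm Scott}={\downarrow}[\![M]\!]_{\rm Rel}.$$

Unlike in the finitary case, the relational semantics is not determined by the strategy. The terms $Y_{o\to o}(\lambda g.g)$ and $\lambda x.Y_o(\lambda z.z)$ both have strategy $\lambda x.\bot$. Relationally, the first denotes all points, and the second only the points $([\,],q)$.

## 7. Extensionality is not enough

Let $K$ be trivial and $Q=\{*\}$. Define hereditary extensional equality on *arbitrary* sets of points. At type $o$, let $\sim$ be equality. At arrow types, let $f\sim f'$ iff $fX\sim f'X'$ whenever $X\sim X'$.

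**Proposition 10.** Let $A=o\Rightarrow o$. There is $H\subseteq|A\Rightarrow A|$ such that:

1. $H\sim H$, and ${\downarrow}(HX)=({\downarrow}H)({\downarrow}X)$ for every $X\subseteq|A|$;
2. $Y^\nu H=\emptyset$, while the greatest fixed point of ${\downarrow}H$ is nonempty.

Moreover, $Y^\nu\not\sim Y^\nu$ at the type $(A\Rightarrow A)\Rightarrow A$.

*Proof.* Write $n\in\mathbb N\cup\{\omega\}$ for the point of $A$ that uses its argument $n$ times. The points of $N=\{n:n\ge1\}$ are all equivalent, and lie strictly below $0$. For subsets of $|A|$, testing on $\emptyset$ and $\{*\}$ shows that $X\sim X'$ iff ${\downarrow}X={\downarrow}X'$. Put

$$H=\{([n],n+1):n\in\mathbb N\}\cup\{([\omega],1)\},\qquad G=\{([n],1):n\in\mathbb N\cup\{\omega\}\}.$$

Both relations send $\emptyset$ to $\emptyset$, and every nonempty set to a nonempty subset of $N$. So $H\sim H$ and $G\sim H$. Their common down-closure sends $\emptyset$ to $\emptyset$ and every nonempty down-closed set to $N$. This proves item 1, and shows that the greatest fixed point of ${\downarrow}H$ is $N$.

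A run-tree for $H$ is an infinite chain $n_0,n_1,\dots$ with $([n_{i+1}],n_i)\in H$ for all $i$. All outputs of $H$ are finite, so $n_i=n_{i+1}+1$ in $\mathbb N$ for all $i$. This is impossible, so $Y^\nu H=\emptyset$. Since $G\sim H$ and $Y^\nu G=\{1\}$, we get $Y^\nu\not\sim Y^\nu$. ∎

So $Y^\nu$ has no class in the extensional quotient of the whole infinitary relational model, and (1) fails if $H$ is added as a constant. The relation $H$ makes fewer requests when its argument makes infinitely many. Playability rules out this non-monotone behaviour, and by Theorem B no term denotes $H$.
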